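\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\key}{\kappa}
\newcommand{\atom}{\mathcal{A}}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\Strip}{\mathrm{Strip}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title[Demazure characters times Schur polynomials]{Counterexamples and a Pieri
rule for multiplying Demazure characters by Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that the product of a Demazure character and a Schur polynomial in
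  fewer variables need not be a nonnegative sum of Schubert characters, or even
  of Demazure atoms. The main theorem of arXiv:2109.05651 is therefore false as
  stated. It does hold for one-row shapes, and for these we give a short proof
  of an explicit, multiplicity-free rule.
\end{abstract}

\maketitle

%
\section{Introduction}
%

Let $B$ be the group of upper triangular matrices in $GL_n(\mathbb{C})$. Each
weak composition $\beta\in\mathbb{N}^n$ is an extremal weight of one irreducible
representation, and a vector of that weight generates a $B$-module called a
\emph{Demazure module}. Its character $\key_\beta$ is a sum of \emph{Demazure
atoms} $\atom_\alpha$ over a Bruhat interval \cite{LS90}. Summing atoms over an
arbitrary lower order ideal $\Gamma$ gives the \emph{Schubert character}
$\key_\Gamma$, which comes from a union of Schubert varieties.

Polo \cite{Pol89} asked whether a tensor product of dual Demazure modules is
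always filtered by modules of sections over such unions. If so, every product
$\key_\beta\key_\alpha$ would be a nonnegative sum of Schubert characters, and
hence of atoms. Atom positivity was also conjectured by Reiner and Shimozono;
see \cite{Pun16}. Hodges \cite{Hod26} recently disproved it, with examples in
$28$ variables.

This paper concerns the case in which one factor is a Schur polynomial. For a
partition $\nu=(\nu_1\ge\cdots\ge\nu_k\ge0)$, define integers
$a_{\beta,\nu}^{\gamma}$ by
\begin{equation}
  \key_\beta(x_1,\ldots,x_n)\, s_\nu(x_1,\ldots,x_k)
  = \sum_\gamma a_{\beta,\nu}^{\gamma}\,\atom_\gamma .
  \label{e:product}
\end{equation}
For $k\ge n$ the product is a nonnegative sum of Demazure characters, by Mathieu
\cite{Mat89}, and Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW11} give
a rule for it. Assaf and Quijada \cite{AQ} treat one-row shapes for arbitrary
$k$ by insertion on Kohnert diagrams. The main theorem of Assaf \cite{Ass21}
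asserts positivity for all shapes, and it is listed among the known cases in
\cite{Hod26}. Zero parts of $\nu$ are allowed there, as they are here.

\begin{claim*}[\cite{Ass21}]
  For all $\beta$, $k$ and $\nu$, the integers $a_{\beta,\nu}^{\gamma}$ are
  nonnegative, and the product \eqref{e:product} is a nonnegative integer
  combination of Schubert characters.
\end{claim*}

We set out to simplify the proof of this claim. No proof is possible, because
both of its assertions are false. Below, exponents on parts denote repetition.

\begin{theorem*}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
  \item For $\beta=(3,2,2,1,1,0,0,3,3)$, $k=7$ and $\nu=(2^5,0^2)$, the product
    \eqref{e:product} is not a nonnegative combination of Schubert characters.
  \item For $\beta=(2600,2400,\ldots,400,200,3000,2800)$, $k=13$ and
    $\nu=(100^9,0^4)$, some coefficient $a_{\beta,\nu}^{\gamma}$ is negative.
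  \end{enumerate}
\end{theorem*}

In particular, the weight-preserving bijection asserted in \cite{Ass21} cannot
exist in general. We do not try to locate the step at which that construction
fails. We do prove the claim for one-row shapes, with explicit coefficients.

\begin{theorem*}
  For every $\beta\in\mathbb{N}^n$, $1\le k\le n$ and $m\ge0$, we have
  \begin{equation}
    \key_\beta\, s_{(m)}(x_1,\ldots,x_k)
    = \sum_{\gamma}\atom_\gamma = \sum_{\mu}\key_{\Gamma_\mu},
    \label{e:pieri}
  \end{equation}
  where $\gamma$ runs over the compositions of size $|\beta|+m$ satisfying the
  inequalities in Definition~\ref{def:strip}, and $\Gamma_\mu$ is the set of
  those $\gamma$ that rearrange to the partition $\mu$.
\end{theorem*}

Together with Mathieu's theorem, this gives both positivity assertions whenever
$\nu_2=\cdots=\nu_k$, and so whenever $k\le2$. The one-row case was first
treated in \cite{AQ}. Our contribution to it is the description by inequalities
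and a proof without insertion.

Our proofs use divided difference operators, and every computation can be done
by hand. Both counterexamples come from Theorem~\ref{thm:formula}, which writes
a family of the coefficients $a_{\beta,\nu}^{\gamma}$ as alternating sums of
Littlewood--Richardson numbers. We extract atom coefficients by the
self-adjointness of Demazure operators. This is the idea behind the duality of
Fu and Lascoux \cite{FL09}, which is also the starting point of \cite{Hod26}.

The examples were suggested by geometry, though the proofs use none. For
$n-k=2$ our alternating sum has the form of a Koszul complex for Pl\"ucker
hyperplanes cutting out a positroid variety \cite{KLS13} in $\Gr(2,n)$. Four
general hyperplanes meet $\Gr(2,4)$ in two points rather than one, which led to
(i). Seven meet $\Gr(2,6)$ in a curve of genus $8$, whose negative Euler
characteristic led to (ii).

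%
\section{Demazure operators}
%

This section collects the standard facts that we need about Demazure characters,
atoms and Weyl characters.

\subsection{Characters and atoms}

Let $\sigma_i$ be the transposition of $i$ and $i+1$. The \newword{Demazure
operators} act on Laurent polynomials in $x_1,\ldots,x_n$ by
\[
  \pi_i f = \frac{x_i f - x_{i+1}\,\sigma_i f}{x_i-x_{i+1}},
  \qquad \bpi_i = \pi_i-1 .
\]
The $\pi_i$ satisfy the braid relations and $\pi_i^2=\pi_i$. The image of
$\pi_i$ consists of the $\sigma_i$-invariant Laurent polynomials, and $\pi_i$
commutes with multiplication by these. Directly from the definition,
\begin{equation}
  \pi_i(x_{i+1}f) = x_i\,\bpi_i f, \qquad
  x_{i+1}\,\pi_i f = \bpi_i(x_i f),
  \label{e:hecke}
\end{equation}
and for $\eta\in\mathbb{Z}^n$,
\begin{equation}
  \pi_i x^\eta = x^\eta \ \text{ if } \eta_i=\eta_{i+1}, \qquad
  \pi_i x^\eta = 0 \ \text{ if } \eta_i=\eta_{i+1}-1 .
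  \label{e:kill}
\end{equation}

\begin{definition}[\cite{Dem74,LS90}]
  The \newword{Demazure characters} and \newword{Demazure atoms} are determined
  by $\key_\lambda=\atom_\lambda=x^\lambda$ for weakly decreasing
  $\lambda\in\mathbb{N}^n$, and by $\key_{\sigma_i\alpha}=\pi_i\key_\alpha$ and
  $\atom_{\sigma_i\alpha}=\bpi_i\atom_\alpha$ for $\alpha_i>\alpha_{i+1}$.
\end{definition}

A \newword{left swap} exchanges parts $\beta_i<\beta_j$ with $i<j$, and
$\alpha\preceq\beta$ means that some sequence of left swaps takes $\beta$ to
$\alpha$. This is Bruhat order: if $\lambda$ is a partition and $v$ is the
shortest permutation taking $\lambda$ to $v\lambda$, then
$v\lambda\preceq u\lambda$ if and only if $v\le u$.

\begin{proposition}[\cite{LS90,RS95}]
  The $\key_\alpha$ and the $\atom_\alpha$ are bases of
  $\mathbb{Z}[x_1,\ldots,x_n]$, and
  $\key_\beta=\sum_{\alpha\preceq\beta}\atom_\alpha$. We have
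  $\pi_i\key_\alpha=\key_{\sigma_i\alpha}$ whenever $\alpha_i\ge\alpha_{i+1}$,
  and
  \begin{equation}
    \bpi_i\atom_\alpha =
    \begin{cases}
      \atom_{\sigma_i\alpha} & \text{if } \alpha_i>\alpha_{i+1},\\
      0 & \text{if } \alpha_i=\alpha_{i+1},\\
      -\atom_\alpha & \text{if } \alpha_i<\alpha_{i+1}.
    \end{cases}
    \label{e:action}
  \end{equation}
\end{proposition}

Write $[\atom_\gamma]F$ for the coefficient of $\atom_\gamma$ in $F$. If
$\gamma'$ is obtained from $\gamma$ by putting its parts $i$ and $i+1$ in weakly
decreasing order, then \eqref{e:action} gives
\begin{equation}
  [\atom_\gamma]\,\pi_i F = [\atom_{\gamma'}]\,F .
  \label{e:sort}
\end{equation}

\begin{definition}
  The \newword{Schubert character} of a finite lower order ideal $\Gamma$ for
  $\preceq$ is $\key_\Gamma=\sum_{\alpha\in\Gamma}\atom_\alpha$.
\end{definition}

An ideal containing $\gamma$ contains every $\alpha\preceq\gamma$. So if $F$ is
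a nonnegative combination of Schubert characters, then
\begin{equation}
  [\atom_\alpha]F \ \ge\ [\atom_\gamma]F
  \qquad\text{whenever } \alpha\preceq\gamma .
  \label{e:monotone}
\end{equation}

\subsection{Symmetrization}

Let $\pi_{w_0}$ be the product of the $\pi_i$ along a reduced word for the
longest permutation. For $\eta\in\mathbb{Z}^n$, the Weyl character formula reads
\[
  \chi_\eta := \pi_{w_0}x^\eta
  = \frac{\det\bigl(x_i^{\eta_j+n-j}\bigr)}{\det\bigl(x_i^{n-j}\bigr)} .
\]
Put $\rho=(n-1,\ldots,1,0)$. Then $\chi_\eta=0$ if $\eta+\rho$ has a repeated
entry, and permuting the entries of $\eta+\rho$ multiplies $\chi_\eta$ by the
sign of the permutation. For a partition $\eta$ we have
$\chi_\eta=s_\eta(x_1,\ldots,x_n)$. The $\chi_\eta$ with $\eta$ weakly
decreasing are a basis of the symmetric Laurent polynomials. Let
$\langle\cdot,\cdot\rangle$ be the bilinear form for which this basis is
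orthonormal.

Since $\pi_{w_0}=\pi_{w_0}\pi_i$, we have
$\pi_{w_0}(g\cdot\pi_i h)=\pi_{w_0}(\pi_i g\cdot\pi_i h)$, which is symmetric in
$g$ and $h$. Iterating gives the adjointness relation
\begin{equation}
  \pi_{w_0}\bigl(g\cdot\pi_{i_1}\cdots\pi_{i_l}h\bigr)
  = \pi_{w_0}\bigl(h\cdot\pi_{i_l}\cdots\pi_{i_1}g\bigr).
  \label{e:adjoint}
\end{equation}

%
\section{Coefficient formula}
%

In this section, we compute $a_{\beta,\nu}^{\gamma}$ when $\beta$ is a cyclic
shift of a partition and $\gamma$ differs from a partition by disjoint adjacent
swaps.

\subsection{Extracting an atom}

Let $\omega_a=(1^a,0^{n-a})$, and for a set $J$ of indices let
$\omega_J=\sum_{a\in J}\omega_a$ and $J+r=\{a+r \mid a\in J\}$.

\begin{definition}
  A set $A\subseteq\{1,\ldots,n-1\}$ is \newword{sparse} for a partition $\mu$
  if it contains no two consecutive integers and $\mu_a>\mu_{a+1}$ for all
  $a\in A$. In this case we write $\sigma_A=\prod_{a\in A}\sigma_a$.
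\end{definition}

\begin{lemma}
  If $A$ is sparse for $\mu$, then every polynomial $F$ satisfies
  \begin{equation}
    [\atom_{\sigma_A\mu}]F = \sum_{J\subseteq A}(-1)^{|J|}
    \bigl\langle \chi_{\mu-\omega_J},\ \pi_{w_0}(x^{-\omega_J}F)\bigr\rangle .
    \label{e:extract}
  \end{equation}
  \label{lem:extract}
\end{lemma}

\begin{proof}
  By linearity, we may take
  $F=\key_{u\lambda}=\pi_{i_1}\cdots\pi_{i_l}x^\lambda$, where $\lambda$ is a
  partition and $u=\sigma_{i_1}\cdots\sigma_{i_l}$ is reduced. Put
  $I=\{i_1,\ldots,i_l\}$. We show that both sides equal $1$ if $\lambda=\mu$ and
  $A\subseteq I$, and equal $0$ otherwise.

  The left side is $1$ if $\sigma_A\mu\preceq u\lambda$, and is $0$ otherwise.
  Since $A$ is sparse, $\sigma_A$ is the shortest permutation taking $\mu$ to
  $\sigma_A\mu$, so the condition is that $\lambda=\mu$ and $\sigma_A\le u$. The
  factors of $\sigma_A$ commute, so by the subword property $\sigma_A\le u$
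  means $A\subseteq I$.

  For the right side, \eqref{e:kill} shows that $\pi_i$ fixes $x^{-\omega_J}$
  for $i\notin J$ and kills it for $i\in J$. Hence by \eqref{e:adjoint},
  \[
    \pi_{w_0}(x^{-\omega_J}F)
    = \pi_{w_0}\bigl(x^\lambda\cdot\pi_{i_l}\cdots\pi_{i_1}x^{-\omega_J}\bigr)
    = \begin{cases}
        \chi_{\lambda-\omega_J} & \text{if } J\cap I=\varnothing,\\
        0 & \text{otherwise.}
      \end{cases}
  \]
  The weight $\mu-\omega_J$ is weakly decreasing. Either $\lambda-\omega_J$ is
  too, or $\lambda_a=\lambda_{a+1}$ for some $a\in J$, in which case
  $\chi_{\lambda-\omega_J}=0$ and $\lambda\ne\mu$. In both cases
  $\langle\chi_{\mu-\omega_J},\chi_{\lambda-\omega_J}\rangle
  =\delta_{\lambda,\mu}$. So the right side is
  $\delta_{\lambda,\mu}\sum_{J\subseteq A\setminus I}(-1)^{|J|}$, as required.
\end{proof}

\subsection{Sweeping lemma}

Next we move the monomial $x^{-\omega_J}$ past a run of consecutive Demazure
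operators.

\begin{lemma}
  Let $1\le b\le m<n$, let $J\subseteq\{b,\ldots,m\}$, and let $h$ be symmetric
  in $x_b,\ldots,x_m$. Then
  \[
    \pi_b\pi_{b+1}\cdots\pi_m\bigl(x^{-\omega_J}h\bigr)
    = x^{-\omega_{J+1}}\,\pi_b\pi_{b+1}\cdots\pi_m\bigl(x_{m+1}^{|J|}\,h\bigr).
  \]
  \label{lem:sweep}
\end{lemma}

\begin{proof}
  Write $P_a=\pi_a\cdots\pi_m$, with $P_{m+1}=1$. We first claim that for $g$
  symmetric in $x_b,\ldots,x_m$,
  \begin{equation}
    \pi_b\bigl(x_{b+1}P_{b+1}g\bigr) = P_b(x_{m+1}g).
    \label{e:sweep}
  \end{equation}
  By \eqref{e:hecke}, the left side is $x_b\,\bpi_b\pi_{b+1}\cdots\pi_m g$ and
  the right side is $x_b\,\bpi_b\bpi_{b+1}\cdots\bpi_m g$. Replace $\pi_i$ by
  $\bpi_i$ in the first expression for $i=b+1,\ldots,m$ in turn. Step $i$
  subtracts $x_b\,\bpi_b\cdots\bpi_{i-1}P_{i+1}g$. This vanishes, because
  $\bpi_{i-1}$ commutes with $P_{i+1}$ and kills $g$. The claim follows.

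  Now use downward induction on $b$, starting from the trivial case $b=m+1$. Put
  $K=J\setminus\{b\}$ and $g=x_{m+1}^{|K|}h$. By induction,
  $P_{b+1}(x^{-\omega_K}h)=x^{-\omega_{K+1}}P_{b+1}g$, and $x^{-\omega_{K+1}}$
  commutes with $\pi_b$. This settles the case $b\notin J$. If $b\in J$, the
  additional factor $x^{-\omega_b}=x^{-\omega_{b+1}}x_{b+1}$ commutes with
  $P_{b+1}$, and $x^{-\omega_{b+1}}$ commutes with $\pi_b$. Thus
  \[
    P_b\bigl(x^{-\omega_J}h\bigr)
    = x^{-\omega_{J+1}}\,\pi_b\bigl(x_{b+1}P_{b+1}g\bigr),
  \]
  and \eqref{e:sweep} completes the proof.
\end{proof}

\subsection{Alternating sums}

The two lemmas combine into an exact formula. Appendix~\ref{app:formula} checks
it in a small case.

\begin{theorem}
  Let $n=k+r$ with $k,r\ge1$, let $\lambda,\mu\in\mathbb{N}^n$ and
  $\nu\in\mathbb{N}^k$ be partitions, and put
  $\beta=(\lambda_{r+1},\ldots,\lambda_n,\lambda_1,\ldots,\lambda_r)$. If
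  $A\subseteq\{1,\ldots,k\}$ is sparse for $\mu$, then
  \begin{equation}
    a_{\beta,\nu}^{\sigma_A\mu} = \sum_{J\subseteq A}(-1)^{|J|}
    \bigl\langle \chi_{\mu-\omega_J},\
    \chi_{\lambda-\omega_{J+r}}\cdot\chi_{(\nu,|J|^r)} \bigr\rangle ,
    \label{e:formula}
  \end{equation}
  where $(\nu,j^r)$ denotes $\nu$ followed by $r$ parts equal to $j$.
  \label{thm:formula}
\end{theorem}

\begin{proof}
  Fix $J\subseteq A$, and put $j=|J|$ and $f=s_\nu(x_1,\ldots,x_k)$. Moving the
  parts $\lambda_r,\ldots,\lambda_1$ to the right one at a time shows that
  \[
    \key_\beta = (\pi_k\cdots\pi_1)(\pi_{k+1}\cdots\pi_2)\cdots
    (\pi_{n-1}\cdots\pi_r)\,x^\lambda .
  \]
  Writing $S_i=\pi_i\pi_{i+1}\cdots\pi_{k+i-1}$, we obtain from
  \eqref{e:adjoint} that
  \begin{equation}
    \pi_{w_0}\bigl(x^{-\omega_J}f\,\key_\beta\bigr)
    = \pi_{w_0}\bigl(x^\lambda\cdot S_r\cdots S_1(x^{-\omega_J}f)\bigr).
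    \label{e:flip}
  \end{equation}

  Let $G_0=f$ and $G_i=S_i\cdots S_1\bigl((x_{k+1}\cdots x_{k+i})^jf\bigr)$. The
  word for $S_i\cdots S_1$, followed by reduced words for the longest
  permutations of $\{1,\ldots,k\}$ and of $\{k+1,\ldots,k+i\}$, is a reduced
  word for the longest permutation of $\{1,\ldots,k+i\}$. Therefore $G_i$ is the
  Weyl character of $(\nu,j^i)$ in the variables $x_1,\ldots,x_{k+i}$, and in
  particular is symmetric in them. Also $G_{i+1}=S_{i+1}(x_{k+i+1}^jG_i)$, since
  $x_{k+i+1}$ commutes with $S_1,\ldots,S_i$. So for $0\le i<r$,
  Lemma~\ref{lem:sweep} with $b=i+1$ and $m=k+i$ gives
  \[
    S_{i+1}\bigl(x^{-\omega_{J+i}}G_i\bigr) = x^{-\omega_{J+i+1}}G_{i+1}.
  \]
  Hence $S_r\cdots S_1(x^{-\omega_J}f)=x^{-\omega_{J+r}}\chi_{(\nu,j^r)}$, and
  \eqref{e:flip} equals $\chi_{\lambda-\omega_{J+r}}\chi_{(\nu,j^r)}$. Now apply
  Lemma~\ref{lem:extract} to $F=f\key_\beta$.
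\end{proof}

The term $J=\varnothing$ is the Littlewood--Richardson number
$c_{\lambda,\nu}^{\mu}$. In particular, taking $A=\varnothing$ gives
$a_{\beta,\nu}^{\mu}=c_{\lambda,\nu}^{\mu}$.

%
\section{Counterexamples}
%

We now apply Theorem~\ref{thm:formula} with $r=2$, choosing $\nu$ so that most
of the characters $\chi_{(\nu,j,j)}$ vanish.

\subsection{Failure for Schubert characters}

The first example violates \eqref{e:monotone}.

\begin{theorem}
  Let $k=7$, $\nu=(2^5,0^2)$ and $\beta=(3,2,2,1,1,0,0,3,3)$, and let
  \[
    \mu=(5,4,4,3,3,2,2,1,1), \qquad \gamma=(4,5,3,4,2,3,1,2,1).
  \]
  Then $\mu\preceq\gamma$, while $a_{\beta,\nu}^{\mu}=3$ and
  $a_{\beta,\nu}^{\gamma}=4$. Thus $\key_\beta\,s_\nu(x_1,\ldots,x_7)$ is not a
  nonnegative combination of Schubert characters.
  \label{thm:nine}
\end{theorem}

\begin{proof}
  Here $n=9$, $r=2$ and $\lambda=(3,3,3,2,2,1,1,0,0)$. The set $A=\{1,3,5,7\}$
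  is sparse for $\mu$, and $\gamma=\sigma_A\mu$. We have
  \[
    (\nu,j,j)+\rho = (10,9,8,7,6,\ 3,2,\ j+1,j).
  \]
  This has a repeated entry for $j=1,2,3$. For $j=4$ it is an even permutation
  of $(2^9)+\rho$, so $\chi_{(\nu,4,4)}=(x_1\cdots x_9)^2$. Only
  $J=\varnothing$ and $J=A$ therefore contribute to \eqref{e:formula}. Since
  \[
    \omega_A=(4,3,3,2,2,1,1,0,0), \qquad \omega_{A+2}=(4,4,4,3,3,2,2,1,1),
  \]
  we have $\chi_{\mu-\omega_A}=x_1\cdots x_9$ and
  $\chi_{\lambda-\omega_{A+2}}=(x_1\cdots x_9)^{-1}$. The term $J=A$ is thus
  $1$, and
  \[
    a_{\beta,\nu}^{\gamma} = c_{\lambda,\nu}^{\mu}+1 = a_{\beta,\nu}^{\mu}+1 ,
  \]
  which already contradicts \eqref{e:monotone}.

  To find the values, note that $\mu/\lambda$ is a disconnected union of the
  shape $(2,1,1)$ and three vertical dominoes. After conjugating,
  $c_{\lambda,\nu}^{\mu}$ is the coefficient of $s_{(5,5)}$ in
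  $s_{(3,1)}s_{(2)}^3$. By the classical Pieri rule, it counts the chains
  $(3,1)\subset\tau\subset(5,3)\subset(5,5)$ with $\tau$ one of $(5,1)$, $(4,2)$
  and $(3,3)$. So it equals $3$.
\end{proof}

The same calculation gives $a_{\beta,\nu}^{\sigma_A\mu}=a_{\beta,\nu}^{\mu}+1$
for any $k\ge7$ and $n=k+2$, if we keep $A=\{1,3,5,7\}$ and take
$\lambda=\omega_{A+2}$, $\mu=\omega_A+2\omega_n$ and $\nu=(2^{k-2},0^2)$.
Appending zeros to a composition changes neither its character nor its atom, so
Schubert positivity fails for every $k\ge7$ and $n\ge k+2$.

\subsection{Failure for Demazure atoms}

For the second example we sum \eqref{e:formula} over $\mu$, which turns each
term into a dimension.

\begin{theorem}
  Let $n=15$, $k=13$ and $\nu=(100^9,0^4)$. Put $\lambda_i=200(16-i)$ and
  $\beta=(\lambda_3,\ldots,\lambda_{15},\lambda_1,\lambda_2)$, and let
  $A=\{1,3,\ldots,13\}$. Then
  \[
    \sum_{\mu} a_{\beta,\nu}^{\sigma_A\mu} < 0,
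  \]
  where $\mu$ runs over the strictly decreasing elements of $\mathbb{N}^{15}$.
  In particular, some Demazure atom has a negative coefficient in
  $\key_\beta\,s_\nu(x_1,\ldots,x_{13})$.
  \label{thm:fifteen}
\end{theorem}

\begin{proof}
  The set $A$ has seven elements and is sparse for every $\mu$ in the sum. We
  have
  \[
    (\nu,j,j)+\rho = (114,113,\ldots,106,\ 5,4,3,2,\ j+1,j).
  \]
  Hence $\chi_{(\nu,j,j)}=0$ for $1\le j\le5$. For $j=6,7$, moving the last two
  entries past the preceding four is an even permutation, so
  \[
    \chi_{(\nu,6,6)}=\chi_{(100^9,2^6)}, \qquad
    \chi_{(\nu,7,7)}=\chi_{(100^9,3^2,2^4)} .
  \]

  Fix $J\subseteq A$ and write $\chi_{(\nu,|J|,|J|)}=\sum_\eta m_\eta x^\eta$.
  Every $\eta$ that occurs has its entries between $0$ and $100$. As this
  polynomial is symmetric, it commutes with $\pi_{w_0}$, so
  \[
    \chi_{\lambda-\omega_{J+2}}\cdot\chi_{(\nu,|J|,|J|)}
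    = \sum_\eta m_\eta\,\chi_{\lambda-\omega_{J+2}+\eta}.
  \]
  Each weight $\lambda-\omega_{J+2}+\eta$ is positive and strictly decreasing,
  because consecutive parts of $\lambda$ differ by $200$. It therefore equals
  $\mu-\omega_J$ for exactly one $\mu$ in our sum. So the $J$ term of
  \eqref{e:formula}, summed over $\mu$, is $(-1)^{|J|}\sum_\eta m_\eta$. Writing
  $D(\theta)=\chi_\theta(1,\ldots,1)$, we conclude that
  \begin{equation}
    \sum_{\mu} a_{\beta,\nu}^{\sigma_A\mu}
    = D(100^9,0^6) + 7\,D(100^9,2^6) - D(100^9,3^2,2^4).
    \label{e:dims}
  \end{equation}

  Weyl's dimension formula
  $D(\theta)=\prod_{i<j}(\theta_i-\theta_j+j-i)/(j-i)$ gives
  \[
    \frac{D(100^9,0^6)}{D(100^9,2^6)}
    = \prod_{i\le9<j}\frac{100+j-i}{98+j-i}
    \le \Bigl(1+\frac{2}{99}\Bigr)^{54} < e^{12/11} < 4
  \]
  and
  \[
    \frac{D(100^9,3^2,2^4)}{D(100^9,2^6)}
    = \binom{6}{2}\prod_{i=1}^{9}\frac{107-i}{109-i}
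    = 15\cdot\frac{98\cdot99}{107\cdot108} > 12 .
  \]
  So \eqref{e:dims} is less than $(4+7-12)\,D(100^9,2^6)$, which is negative.
\end{proof}

%
\section{A Pieri rule for Demazure characters}
%

In this section, we prove \eqref{e:pieri}. Throughout, $1\le k\le n$ and
\[
  H_k = \prod_{i=1}^{k}\frac{1}{1-x_i} = \sum_{m\ge0}s_{(m)}(x_1,\ldots,x_k).
\]
Statements involving $H_k$ are to be read one degree at a time.

\subsection{Strips}

For $c\ge1$ and an interval $I$, let $N_c(\alpha;I)$ be the number of $i\in I$
with $\alpha_i\ge c$.

\begin{definition}
  A composition $\gamma\in\mathbb{N}^n$ is a \newword{$k$-strip over $\beta$},
  written $\gamma\in\Strip_k(\beta)$, if for every $c\ge1$,
  \begin{enumerate}[label=(S\arabic*)]
  \item $N_c(\gamma;[1,n])-N_c(\beta;[1,n])$ is $0$ or $1$;
  \item $N_c(\gamma;[1,i])\ge N_c(\beta;[1,i])$ for $1\le i\le k$;
  \item $N_c(\gamma;[i,n])\le N_c(\beta;[i,n])$ for $k<i\le n$.
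  \end{enumerate}
  \label{def:strip}
\end{definition}

Condition (S1) says that the partitions obtained by sorting $\gamma$ and $\beta$
differ by a horizontal strip. Our goal is the identity
\begin{equation}
  \key_\beta H_k = \sum_{\gamma\in\Strip_k(\beta)}\atom_\gamma .
  \label{e:goal}
\end{equation}
The next lemma lets us sort $\beta$ on either side of position $k$.

\begin{lemma}
  If $i\ne k$ and $\beta_i>\beta_{i+1}$, then \eqref{e:goal} for $\beta$ implies
  \eqref{e:goal} for $\sigma_i\beta$.
  \label{lem:reduce}
\end{lemma}

\begin{proof}
  Since $\pi_i$ commutes with $H_k$, we have
  $\key_{\sigma_i\beta}H_k=\pi_i(\key_\beta H_k)$. By \eqref{e:sort}, it
  suffices to show that $\gamma\in\Strip_k(\sigma_i\beta)$ if and only if
  $\gamma'\in\Strip_k(\beta)$.

  Fix $c$. Put $p_j(\alpha)=N_c(\alpha;[1,j])$ if $i<k$, and
  $p_j(\alpha)=-N_c(\alpha;[j+1,n])$ if $i>k$. The two lists of conditions agree
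  except that the first contains $p_i(\gamma)\ge p_i(\sigma_i\beta)$ and the
  second contains $p_i(\gamma')\ge p_i(\beta)$. Both lists include
  $p_{i-1}(\gamma)\ge p_{i-1}(\beta)$ and $p_{i+1}(\gamma)\ge p_{i+1}(\beta)$,
  where an inequality for an empty interval is trivial. Now every $\alpha$
  satisfies
  \[
    \max\bigl(p_{i-1}(\alpha),\,p_{i+1}(\alpha)-1\bigr) \le p_i(\alpha) \le
    \min\bigl(p_{i-1}(\alpha)+1,\,p_{i+1}(\alpha)\bigr).
  \]
  Equality holds on the left if $\alpha_i\le\alpha_{i+1}$, as for
  $\sigma_i\beta$, and on the right if $\alpha_i\ge\alpha_{i+1}$, as for
  $\gamma'$. So both exceptional conditions follow from the shared ones.
\end{proof}

\subsection{Using all variables}

For $k=n$ the product is known from \cite{HLMvW11} in a different form. We
derive our form directly.

\begin{lemma}
  The identity \eqref{e:goal} holds for $k=n$.
  \label{lem:full}
\end{lemma}

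\begin{proof}
  By Lemma~\ref{lem:reduce}, we may assume that $\beta=\lambda$ is a partition.
  Then $\gamma\in\Strip_n(\lambda)$ means that $\gamma_i\ge\lambda_i$ for all
  $i$ and that the intervals $(\lambda_i,\gamma_i]$ are pairwise disjoint. We
  induct on $n$, the case $n=1$ being clear.

  Let $\bar\lambda=(\lambda_1,\ldots,\lambda_{n-1})$ and $\ell=\lambda_{n-1}$.
  By induction, $x^{\bar\lambda}H_{n-1}=\sum_\alpha\atom_\alpha$, summed over
  $\alpha\in\Strip_{n-1}(\bar\lambda)$. All parts of such an $\alpha$ are at
  least $\ell$, so $x_n^b\atom_\alpha=\atom_{(\alpha,b)}$ for $b\le\ell$. From
  $H_{n-1}=(1-x_n)H_n$ and \eqref{e:kill} we get $\pi_{n-1}H_{n-1}=H_n$.
  Therefore
  \[
    x^\lambda H_n
    = \sum_{\lambda_n\le b<\ell}x_n^b\,x^{\bar\lambda}H_{n-1}
      + x_n^\ell\,x^{\bar\lambda}H_n
    = \sum_{\alpha}\sum_{\lambda_n\le b<\ell}\atom_{(\alpha,b)}
      + \pi_{n-1}\sum_\alpha\atom_{(\alpha,\ell)} .
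  \]
  The double sum lists the strips with $\gamma_n<\ell$. By \eqref{e:sort}, the
  last term lists once each $\gamma$ that becomes some $(\alpha,\ell)$ when its
  last two parts are sorted. These are exactly the strips with
  $\gamma_n\ge\ell$. Indeed, when $\gamma_{n-1},\gamma_n\ge\ell$, exchanging
  them does not affect (S1) or (S2). In a strip they cannot both exceed $\ell$,
  since then two of the intervals would contain $\ell+1$.
\end{proof}

\subsection{Using fewer variables}

We will show that passing from $H_n$ to $H_k$ only deletes atoms. For this we
recall Kohnert's rule \cite{Koh91}. Start with $\eta_i$ left-justified cells in
row $i$, with rows numbered upward. A move takes the last cell of a row down to
the highest vacant position below it in its column. Then $\key_\eta$ is the
generating polynomial, by row sizes, of the diagrams reachable by such moves.

\begin{lemma}
  Fix $i$ and $b$, and let $U\subseteq\mathbb{N}^n$ be defined either by
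  $\eta_1,\ldots,\eta_i\ge b$ or by $\eta_i,\ldots,\eta_n\le b$. Then the
  monomials, the Demazure characters and the atoms indexed by $U$ have the same
  span over $\mathbb{Q}$.
  \label{lem:span}
\end{lemma}

\begin{proof}
  Let $\eta\in U$. Since $U$ is closed under left swaps, $\key_\eta$ is a sum of
  atoms indexed by $U$. It is also a sum of monomials indexed by $U$. In the
  first case, this is because the cells in the first $i$ rows and $b$ columns
  never move. In the second, it is because cells beyond column $b$ stay below
  row $i$. In each degree the three families are linearly independent and have
  the same finite size, so their spans agree.
\end{proof}

\begin{lemma}
  For any $\beta$ and $j$, every atom $\atom_\gamma$ occurring in
  $x_jH_j\key_\beta$ has $\gamma_j>\beta_j$.
  \label{lem:raise}
\end{lemma}

\begin{proof}
  The operators $\pi_1,\ldots,\pi_{j-2}$ commute with $x_jH_j$ and do not change
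  the $j$th part of the index of an atom. So we may assume that
  $\beta_1\ge\cdots\ge\beta_{j-1}$. Put $b=\beta_j$, let $q\le j$ be the first
  index with $\beta_q\le b$, and obtain $\alpha$ from $\beta$ by moving its
  $j$th part to position $q$. Then
  $\key_\beta=\pi_{j-1}\cdots\pi_q\key_\alpha$, and \eqref{e:hecke} gives
  \[
    x_jH_j\key_\beta = \bpi_{j-1}\cdots\bpi_q\bigl(x_qH_j\key_\alpha\bigr).
  \]
  By Lemma~\ref{lem:span}, $\key_\alpha$ is divisible by
  $(x_1\cdots x_{q-1})^{b+1}$ and by $x_q^b$. Hence $x_qH_j\key_\alpha$ is
  divisible by $(x_1\cdots x_q)^{b+1}$, and by Lemma~\ref{lem:span} again, all
  of its atoms have $\gamma_q>b$. By \eqref{e:action}, $\bpi_i$ takes an atom
  with $\gamma_i>b$ to a multiple of an atom with $\gamma_{i+1}>b$. Applying
  this for $i=q,\ldots,j-1$ proves the lemma.
\end{proof}

\begin{theorem}
  For every $\beta\in\mathbb{N}^n$ and $1\le k\le n$, we have
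  \[
    \key_\beta H_k = \sum_{\gamma\in\Strip_k(\beta)}\atom_\gamma
    = \sum_\mu\key_{\Gamma_\mu},
  \]
  where for each partition $\mu$, the set $\Gamma_\mu$ of $k$-strips over
  $\beta$ that rearrange to $\mu$ is a (possibly empty) lower order ideal.
  \label{thm:pieri}
\end{theorem}

\begin{proof}
  A left swap preserves (S1), (S2) and (S3), so each $\Gamma_\mu$ is a lower
  order ideal. It remains to prove \eqref{e:goal}. By Lemma~\ref{lem:reduce}, we
  may assume that $\beta_{k+1}\ge\cdots\ge\beta_n$. Then (S3) says simply that
  $\gamma_j\le\beta_j$ for all $j>k$. Since $H_j-H_{j-1}=x_jH_j$, we have
  \[
    \key_\beta H_n = \key_\beta H_k + \sum_{j>k}x_jH_j\key_\beta .
  \]
  Fix $j>k$. By Lemma~\ref{lem:span}, $\key_\beta$ has degree at most $\beta_j$
  in each of $x_j,\ldots,x_n$. The same is then true of $\key_\beta H_k$, so its
  atoms have $\gamma_j\le\beta_j$. Thus every atom in $\key_\beta H_k$ satisfies
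  (S3), while by Lemma~\ref{lem:raise} no atom in the remaining terms does.

  By Lemma~\ref{lem:full}, $\key_\beta H_k$ is therefore the sum of
  $\atom_\gamma$ over those $\gamma\in\Strip_n(\beta)$ that satisfy (S3) for the
  given $k$. This set is $\Strip_k(\beta)$, because (S1) and (S3) imply the
  inequalities in (S2) for $i>k$.
\end{proof}

Taking the part of degree $|\beta|+m$ gives \eqref{e:pieri}. We can also add
columns of height $k$ to the shape. For a partition $\theta$, the product
$x^\theta\key_\beta$ is a nonnegative integer combination of Demazure characters
\cite{Mat89,Jos03}.

\begin{corollary}
  If $\nu_2=\cdots=\nu_k$, and in particular if $k\le2$, then
  $\key_\beta\,s_\nu(x_1,\ldots,x_k)$ is a nonnegative integer combination of
  Schubert characters, and hence of atoms.
\end{corollary}

\begin{proof}
  Here $s_\nu=(x_1\cdots x_k)^{\nu_k}s_{(\nu_1-\nu_k)}$. Expand
  $(x_1\cdots x_k)^{\nu_k}\key_\beta$ into Demazure characters and apply
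  Theorem~\ref{thm:pieri} to each term.
\end{proof}

So Schubert positivity holds for all $\beta$ and $\nu$ when $k\le2$ or $k\ge n$,
and it fails when $7\le k\le n-2$. We leave the remaining pairs $(k,n)$
undecided.

\appendix

\section{Example of the coefficient formula}
\label{app:formula}

Take $k=3$, $r=1$, $\lambda=(1,1,0,0)$ and $\nu=(1,1,0)$, so that
$\key_\beta=\key_{1001}=x_1(x_2+x_3+x_4)$. We have
$\atom_{2020}=x^{2020}+x^{2110}$, and the other atoms below are monomials.
Multiplying out gives
\[
  \key_{1001}\,s_\nu(x_1,x_2,x_3)
  = \atom_{2200}+\atom_{2020}+\atom_{2110}+\atom_{1210}+\atom_{1120}
    +\atom_{2101}+\atom_{2011}+\atom_{1111}.
\]
Now let $\mu=(2,1,1,0)$. Here $c_{\lambda,\nu}^{\mu}=1$, $\chi_{(\nu,1)}=0$ and
$\chi_{(\nu,2)}=-x_1x_2x_3x_4$. For $A=\varnothing$, $\{1\}$ and $\{3\}$,
formula \eqref{e:formula} gives coefficient $1$ for $\atom_{2110}$,
$\atom_{1210}$ and $\atom_{2101}$. For $A=\{1,3\}$ it gives $1-1=0$ for
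$\atom_{1201}$. All four values agree with the expansion.

\section{Example of the Pieri rule}

Take $\beta=(1,0,1)$, $k=2$ and $m=2$. The strips are the rearrangements of
$(3,1,0)$ and $(2,1,1)$ with $\gamma_1\ge1$ and $\gamma_3\le1$. So
Theorem~\ref{thm:pieri} gives
\[
  (x_1x_2+x_1x_3)(x_1^2+x_1x_2+x_2^2)
  = \bigl(\atom_{310}+\atom_{130}+\atom_{301}\bigr)
    + \bigl(\atom_{211}+\atom_{121}\bigr),
\]
where $\atom_{130}=x^{130}+x^{220}$ and the other atoms are monomials. The first
ideal has two maximal elements, so its Schubert character is not a Demazure
character.

\end{document}
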